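\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Tail sums and Foguel-Hankel operators]{Tail sums and
operator-valued Foguel-Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a CAR-valued Foguel-Hankel operator is similar
to a contraction when $\sum (k+1)^2|\alpha_k|^2$ is finite. This statement,
due to Ricard, contains the $\log\log$ theorem of Badea and Paulsen. The
proof uses only Bessel's inequality and the identity
$1+3+\dots+(2k+1)=(k+1)^2$.
\end{abstract}
\maketitle

\section{Introduction}
Pisier \cite{pisier} used Hankel matrices with anticommuting entries to show
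that polynomial boundedness does not imply similarity to a contraction.
Davidson and Paulsen \cite{dp} asked which operators of his type are similar
to contractions. Badea and Paulsen \cite{bp} found a condition that falls
short of the answer by logarithmic factors, and Ricard \cite{ricard} settled
the question.

This note proves the theorem of Badea and Paulsen, with the logarithmic
factors removed, by an elementary argument. The proofs do not rely on any
result from the papers cited.

\subsection{Background.}
Let $H$ be a Hilbert space and let $S$ be the shift
$$S(x_0,x_1,\dots)=(0,x_0,x_1,\dots)$$
on $\ell_2(H)$. Operators on $\ell_2(H)$ are written as matrices with entries
in $B(H)$, indexed by $i,j\geq 0$. An operator $T$ is \emph{similar to a
contraction} if $\|LTL^{-1}\|\leq 1$ for some invertible $L$.

The \emph{Foguel operator} associated with $X\in B(\ell_2(H))$ is
$$R(X)=\begin{bmatrix}S^*&X\\0&S\end{bmatrix},$$
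after the example in \cite{foguel}. In particular $R(0)=S^*\oplus S$ is a
contraction. When $X$ is a Hankel matrix $\Gamma=[\Gamma_{i+j}]$, one speaks
of a \emph{Foguel-Hankel operator}. These were introduced by Foias and
Williams \cite{fw} and by Peller \cite{peller}. For scalar entries, the work
of Bourgain \cite{bourgain} and of Aleksandrov and Peller \cite{ap} shows that
$R(\Gamma)$ is similar to a contraction exactly when
$[(i+j+1)\Gamma_{i+j}]$ is bounded.

\subsection{CAR-valued Foguel-Hankel operators.}
Let $C_0,C_1,\dots\in B(H)$ satisfy the canonical anticommutation relations
\begin{equation}\label{eq:car}
C_kC_l+C_lC_k=0,\qquad C_kC_l^*+C_l^*C_k=\delta_{kl}I .
\end{equation}
For a scalar sequence $\alpha=(\alpha_k)_{k\geq0}$ in $\ell_2$, put
$$Y_\alpha=[\alpha_{i+j}C_{i+j}],\qquad
B_2(\alpha)=\sum_{k\geq0}(k+1)^2|\alpha_k|^2 .$$
The operator $R(Y_\alpha)$ is the \emph{CAR-valued Foguel-Hankel operator}
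of $\alpha$. Davidson and Paulsen \cite{dp} showed that
$B_2(\alpha)<\infty$ is necessary for its similarity to a contraction.

Sufficient conditions came in stages. Badea \cite{badea1} estimated the
powers of $R(Y_\alpha)$ by the tails $\sum_{k\geq m}|\alpha_k|^2$. Summing
these tails with the weights $(m+1)^2$, he reached the condition
$\sum(k+1)^3|\alpha_k|^2<\infty$. Badea and Paulsen \cite{bp} obtained
Corollary \ref{cor:loglog} below by constructing Schur multipliers with a
criterion of Bennett \cite{bennett}. The logarithms cannot simply be dropped
from their argument, because $[(j-i)/(i+j+1)]$ is not a Schur multiplier.
Ricard \cite{ricard} proved that $B_2(\alpha)<\infty$ is sufficient. I know
his paper only through the account in \cite[Section 6]{badea2}, so I have not
been able to compare his proof with the one given here.

\subsection{Organization of the paper.}
Section 2 contains the statements. Section 3 gives two estimates on tails,
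and Section 4 recalls the matrix identity that produces the similarity.
They are put together in Section 5.

\section{Main results}
The first statement allows arbitrary operator entries. Observe that
$S^{*m}\Gamma=[\Gamma_{i+j+m}]$ is the Hankel matrix of the tail
$\Gamma_m,\Gamma_{m+1},\dots$.

\begin{thm}[tail condition]\label{thm:tail}
Let $\Gamma=[\Gamma_{i+j}]$ be a bounded Hankel operator on $\ell_2(H)$
such that
$$K(\Gamma):=\sum_{m\geq0}(2m+1)\|S^{*m}\Gamma\|^2<\infty .$$
Then $R(\Gamma)$ is similar to the contraction $R(0)$.
\end{thm}

For CAR-valued matrices, this gives Ricard's sufficient condition.

\begin{thm}[$B_2$ condition]\label{thm:B2}
If $B_2(\alpha)<\infty$, then $R(Y_\alpha)$ is similar to the contraction
$R(0)$.
\end{thm}

By the necessity result of \cite{dp}, the hypothesis cannot be weakened.
The main theorem of \cite{bp}, Theorem 2.3 there, is a special case.

\begin{cor}[$\log\log$ condition]\label{cor:loglog}
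If, for some $\ep>0$,
$$\sum_{k\geq2}(k+1)^2[\log(k+1)]^2[\log\log(k+1)]^{2+\ep}|\alpha_k|^2
<\infty ,$$
then $R(Y_\alpha)$ is similar to a contraction.
\end{cor}

We start the sum at $k=2$ so that the iterated logarithm is positive; the
initial terms do not affect convergence.

The reduction to a commutator equation in Section 4 comes from Foias and
Williams \cite{fw} (see also \cite{ccfw}). Its formal solution
$[i\Gamma_{i+j-1}]$ already appears in \cite[Theorem 2.2]{bp}, and the
difficulty is to show that this matrix is bounded. Rydhe \cite{rydhe}
characterizes such boundedness by a Carleson embedding condition, which
offers another route to Theorem \ref{thm:B2}. The simplification made here
is to sum tails as in \cite{badea1}, but to apply the summation to this one
matrix instead of the powers of $R(\Gamma)$. The weights are then $2m+1$
instead of $(m+1)^2$, and nothing is lost (Remark \ref{rmk:sharp}).

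\section{Tail estimates}

\begin{lem}\label{lem:sum}
For every sequence $(t_k)_{k\geq0}$ of nonnegative numbers,
$$\sum_{m\geq0}(2m+1)\sum_{k\geq m}t_k=\sum_{k\geq0}(k+1)^2t_k .$$
\end{lem}

\begin{proof}
The coefficient of $t_k$ on the left is $1+3+\dots+(2k+1)=(k+1)^2$.
\end{proof}

The next estimate is standard (compare \cite{pisier,dp}). Its proof is the
easy half of the Nehari-Page theorem \cite{page}.

\begin{lem}\label{lem:car}
Let $\alpha\in\ell_2$. Then $Y_\alpha$ is bounded and, for every $m\geq0$,
$$\|S^{*m}Y_\alpha\|^2\leq\sum_{k\geq m}|\alpha_k|^2 .$$
\end{lem}

\begin{proof}
For a finite sum $c=\sum\beta_kC_k$, the second relation in \eqref{eq:car}
gives $cc^*+c^*c=\sum|\beta_k|^2I$, so that $\|c\|^2\leq\sum|\beta_k|^2$.
Hence the series
$$F(z)=\sum_{k\geq m}\alpha_kC_kz^k$$
converges in norm, uniformly for $|z|=1$, and
$\|F(z)\|^2\leq\sum_{k\geq m}|\alpha_k|^2$.

Let $x\in\ell_2(H)$ have finite support and put $g(z)=\sum_jx_jz^{-j}$.
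For $i\geq m$, the $i$th Fourier coefficient of $Fg$ is
$\sum_j\alpha_{i+j}C_{i+j}x_j=(Y_\alpha x)_i$. Bessel's inequality in the
space $L^2$ of $H$-valued functions on the circle gives
$$\sum_{i\geq m}\|(Y_\alpha x)_i\|^2\leq\|Fg\|_{L^2}^2
\leq\|x\|^2\sum_{k\geq m}|\alpha_k|^2 .$$
The case $m=0$ shows that $Y_\alpha$ is bounded. For general $m$, the left
side is $\|S^{*m}Y_\alpha x\|^2$.
\end{proof}

\section{Similarity of $R(X)$ to $R(0)$}
We need only the elementary direction of the criterion of Foias and Williams.

\begin{prop}\label{prop:comm}
Let $X$ and $Z$ be bounded operators on $\ell_2(H)$ with
\begin{equation}\label{eq:comm}
Z_{i+1,j}-Z_{i,j+1}=X_{ij}\qquad(i,j\geq0).
\end{equation}
Then $R(X)$ is similar to $R(0)$.
\end{prop}

\begin{proof}
Condition \eqref{eq:comm} says that $S^*Z-ZS=X$. Therefore
$$\begin{bmatrix}I&-Z\\0&I\end{bmatrix}
\begin{bmatrix}S^*&0\\0&S\end{bmatrix}
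\begin{bmatrix}I&Z\\0&I\end{bmatrix}
=\begin{bmatrix}S^*&X\\0&S\end{bmatrix},$$
and the two outer factors are inverse to each other.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
For $x\in\ell_2(H)$, write $y=\Gamma x$ and define
$$Zx=(0,\,y_0,\,2y_1,\,3y_2,\,\dots).$$
Lemma \ref{lem:sum}, with $t_k=\|y_k\|^2$, gives
$$\|Zx\|^2=\sum_{m\geq0}(2m+1)\|S^{*m}\Gamma x\|^2\leq K(\Gamma)\|x\|^2 ,$$
so $Z$ is bounded. Its entries are $Z_{ij}=i\,\Gamma_{i+j-1}$, where
$\Gamma_{-1}=0$. Thus
$$Z_{i+1,j}-Z_{i,j+1}=(i+1)\Gamma_{i+j}-i\,\Gamma_{i+j}=\Gamma_{i+j},$$
and Proposition \ref{prop:comm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B2}]
By Lemmas \ref{lem:car} and \ref{lem:sum},
$$K(Y_\alpha)\leq\sum_{m\geq0}(2m+1)\sum_{k\geq m}|\alpha_k|^2
=B_2(\alpha)<\infty .$$
Now apply Theorem \ref{thm:tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loglog}]
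Both logarithmic factors exceed $1$ for $k\geq15$, so the hypothesis implies
$B_2(\alpha)<\infty$.
\end{proof}

The $\log$ and power conditions of \cite[Corollaries 2.4 and 2.5]{bp} imply
$B_2(\alpha)<\infty$ in the same way. We end with two remarks that are not
needed above.

\begin{rmk}\label{rmk:sharp}
For $\Gamma=Y_\alpha$ we have shown that $\|Z\|^2\leq B_2(\alpha)$, and
equality holds. Indeed, for each $n$ there is a unit vector $\xi\in H$ killed
by $C_0^*,\dots,C_n^*$. This follows by induction: if $\xi$ is killed by
$C_0^*,\dots,C_{n-1}^*$ and $C_n^*\xi\neq0$, replace $\xi$ by
$C_n^*\xi/\|C_n^*\xi\|$ and use the first relation in \eqref{eq:car}. The
second relation then gives $\|C_k\xi\|=1$ for $k\leq n$. Hence
$$\|Z(\xi,0,0,\dots)\|^2\geq\sum_{k\leq n}(k+1)^2|\alpha_k|^2 .$$
\end{rmk}

\begin{rmk}
The two general criteria of \cite{bp} also follow directly from Proposition
\ref{prop:comm}. In Theorem 2.1 of that paper, $X$ is bounded and the matrices
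$$A^{(n)}=\Bigl[\sum_{r=0}^{\min(i,n-1)}X_{i-r,j+r}\Bigr],\qquad n\geq1,$$
are assumed to be uniformly bounded. Every finite corner of
$A=[\sum_{r=0}^{i}X_{i-r,j+r}]$ is a corner of some $A^{(n)}$. So $A$ is
bounded, and $Z=SA$ satisfies \eqref{eq:comm}. In Theorem 2.2 of that paper,
the assumption is that one of the matrices
$$[\,i\,\Gamma_{i+j-1}],\qquad[-j\,\Gamma_{i+j-1}],\qquad
[\tfrac12(i-j)\Gamma_{i+j-1}]$$
is bounded. Each of them satisfies \eqref{eq:comm} with $X=\Gamma$.
\end{rmk}

\end{document}
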